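# Entropy and $L^2$-torsion via Gaussian sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Li–Thom theorem relating the entropy of algebraic actions of amenable groups to $L^2$-torsion. Gaussian sums define a covolume for submodules of $(\mathbb Z\Gamma)^n$. Entropy is a log-covolume, and the logarithm of a Fuglede–Kadison determinant is the sum of the log-covolumes of kernel and image. The theorem follows by telescoping. We also obtain the exact error term in the Li–Thom inequality and determine when it vanishes.

## 1. Introduction

Let $\Gamma$ be a countable amenable group, possibly finite, and put $R=\mathbb Z\Gamma$. Let $\mathcal N\Gamma$ be the group von Neumann algebra and $\operatorname{tr}$ the canonical trace on matrices over it, with $\operatorname{tr}I_n=n$. Modules are left modules, and $f\in M_{m\times n}(R)$ acts on row vectors by $a\mapsto af$.

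Let $\nu_f$ be the spectral measure of $ff^*$, that is, the measure on $[0,\|f\|^2]$ with moments $\operatorname{tr}((ff^*)^k)$. The measures $\nu_f$ and $\nu_{f^*}$ have the same moments for $k\ge1$, so they agree on $(0,\infty)$. Put
$$
L(f)=\frac12\int_{(0,\infty)}\log\lambda\,d\nu_f(\lambda)\in[-\infty,\infty).
$$
In the notation of [LT], $L(f)=\frac12\log\det_{\mathcal N\Gamma}(f^*f+q_f)$. Here $q_f\in M_n(\mathcal N\Gamma)$ is the orthogonal projection onto the kernel of $f$ acting on $\ell^2$ column vectors.

Consider a partial resolution $C_*\to M$, that is, an exact sequence
$$
R^{d_k}\xrightarrow{f_k}\cdots\xrightarrow{f_2}R^{d_1}\xrightarrow{f_1}R^{d_0}\longrightarrow M\longrightarrow0,\qquad k\ge1 .
$$
Its $L^2$-torsion is $\rho^{(2)}(C_*)=\sum_{j=1}^k(-1)^{j+1}L(f_j)$. Let $h(\widehat M)$ be the topological entropy of the $\Gamma$-action on the Pontryagin dual of $M$.

**Theorem 1** (Li–Thom [LT, Theorem 1.1]).

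1. *If $\dim_{\mathcal N\Gamma}(\mathcal N\Gamma\otimes_RM)=0$, then $(-1)^kh(\widehat M)\ge(-1)^k\rho^{(2)}(C_*)$.*
2. *If $f_k$ is injective on $R^{d_k}$ and $\chi(M)=\sum_j(-1)^jd_j=0$, then $h(\widehat M)=\rho^{(2)}(C_*)$.*

*In both cases $\ell^2(\Gamma)\otimes_RC_*$ is weakly acyclic and all the terms are finite.*

In case 2 the torsion therefore depends only on $M$. It is denoted $\rho^{(2)}(M)$.

**Theorem 2** (Li–Thom [LT, Theorem 1.2]). *Let $f\in M_{m\times n}(R)$ satisfy $q_f=0$, and let $X_f$ be the dual of $R^n/R^mf$. Then $h(X_f)\le\log\det_{\mathcal N\Gamma}f$. If $m=n$, then $h(X_f)=h(X_{f^*})=\log\det_{\mathcal N\Gamma}f$.*

### Previous work

The determinant formula is due to Yuzvinskiĭ [Y] for $\mathbb Z$ and to Lind, Schmidt and Ward [LSW] for $\mathbb Z^d$. Deninger conjectured it for amenable groups. It was proved under invertibility hypotheses in [D, DS, Li] and in general in [LT]; see also the book [KL].

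Li and Thom treat positive matrices first, then general matrices, then resolutions. They prove a Szegő-type theorem to control small eigenvalues. They also use:

- Ornstein–Weiss quasitilings;
- Peters' entropy formula [Pe];
- Li's $\ell^2$ description of entropy and his extension of the Yuzvinskiĭ addition formula [Li];
- Schick's determinant bound, Elek's theorem on kernels, and Lück's dimension-flatness theorem.

Hayes [H] extended Theorem 2 to sofic groups by an argument that avoids determinant approximation. He also showed that the torsion formula fails in that generality. To my knowledge, the only route to Theorem 1 has been that of [LT], through Theorem 2 and the addition formula.

### What is new

The proof below uses none of the results just listed, and it treats all matrices at once. Beyond the definitions, it needs only Poisson summation, orthogonality of characters, Weierstrass approximation and the spectral theorem.

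The model is the trivial group. An integer matrix with image $N$ and kernel $K$ satisfies the classical identity
$$
\text{product of the nonzero singular values}=\operatorname{covol}(N)\cdot\operatorname{covol}(K),
$$
and $\operatorname{covol}(N)$ is the order of the cokernel when that is finite. We define a log-covolume $v$ over $R$ and prove the analogues of these two facts (Propositions A and B). This gives the sharper formula
$$
h(\widehat M)=\rho^{(2)}(C_*)+(-1)^k\,v(\ker f_k),\qquad v(\ker f_k)\ge0. \tag{1}
$$
Section 6, which is not needed for Theorems 1 and 2, shows that the error term vanishes exactly when $\ker f_k$ is generated by a subset of the standard basis. I have not found Proposition B, formula (1) or this criterion in the literature.

### Borrowed ideas

Gaussian sums as a measure of the size of a lattice appear in [Ba, GS, Pr]. Lemma 3(b) is due to Regev and Stephens-Davidowitz [RS], and our proof rearranges their doubling argument. Lemma 4 is the standard argument for Shearer's inequality [CGFS]; a similar argument is applied to determinants in [LT]. Computing entropy from Haar measures of neighbourhoods goes back to Bowen [Bo], and dualizing that computation to Peters [Pe]. Our regularization of the determinant is in the spirit of Hayes's approximate kernels, and the moment argument is that of [Lü, DM]. Everything we use from these sources is proved below.

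## 2. The covolume, and the deduction of the theorems

Write $[n]=\{1,\dots,n\}$. View $R^n$ as the finitely supported integer vectors in $\ell^2(\Gamma)^n=\ell^2(\Gamma\times[n])$, with orthonormal basis $\delta_{\gamma,j}$. The group $\Gamma$ acts isometrically by left translation.

A closed invariant subspace with orthogonal projection $P$ has von Neumann dimension $\sum_{j}\|P\delta_{1,j}\|^2$. By invariance, $\|P\delta_{\gamma,j}\|$ does not depend on $\gamma$. Hence two nested subspaces of equal dimension coincide. For a submodule $N\subset R^n$, let $\overline N$ be its closed linear span and $\dim N$ the dimension of $\overline N$.

For $f\in M_{m\times n}(R)$, the orthogonal complement of $R^mf$ is the $\ell^2$-kernel of $f^*$. The spectral theorem therefore gives
$$
\dim R^mf=n-\operatorname{tr}q_f=\nu_f\big((0,\infty)\big)=m-\dim\{a\in\ell^2(\Gamma)^m:af=0\}. \tag{2}
$$

For $t>0$ put $w_t(a)=e^{-\pi t\|a\|^2}$. For any weight $w$ and set $A$, write $w(A)=\sum_{a\in A}w(a)$. For finite $E\subset\Gamma$, let $N_E$ be the group of elements of $N$ supported in $E\times[n]$. Thus $\gamma N_E=N_{\gamma E}$.

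**Definition.** For a submodule $N\subset R^n$, put
$$
p_N(t)=\sup_{E}\frac{\log w_t(N_E)}{|E|},\qquad v_N(t)=-p_N(t)-\frac{\dim N}{2}\log t,
$$
where $E$ ranges over the nonempty finite subsets of $\Gamma$. Put $v(N)=\lim_{t\to0}v_N(t)$ when the limit exists.

Clearly $v(0)=0$. For trivial $\Gamma$, $v(N)$ is the logarithm of the usual covolume.

**Proposition A.** *If $N\subset R^n$ is a submodule with $\dim N=n$, then $v(N)$ exists in $[0,\infty]$ and equals $h(\widehat{R^n/N})$.*

**Proposition B.** *Let $f\colon R^m\to R^n$ have image $N$ and kernel $K$. Then $\overline K$ is the kernel of $f$ on $\ell^2(\Gamma)^m$, and $\dim N+\dim K=m$. The limits $v(N)$ and $v(K)$ exist in $[0,\infty)$, and*
$$
L(f)=v(N)+v(K).
$$

**Proof of Theorem 1 and formula (1).** Put $N_j=R^{d_j}f_j$ for $1\le j\le k$, and $N_{k+1}=\ker f_k\subset R^{d_k}$. By exactness, $f_j$ has kernel $N_{j+1}$. Proposition B gives
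$$
d_j=\dim N_j+\dim N_{j+1},\qquad L(f_j)=v(N_j)+v(N_{j+1})\qquad(1\le j\le k). \tag{3}
$$

We claim that $\dim N_1=d_0$. In case 2 we have $N_{k+1}=0$, so the first identity in (3) telescopes to $d_0-\dim N_1=\chi(M)=0$.

In case 1, put $q=q_{f_1}$. Since $f_1q=0$, right multiplication by $q$ maps
$$
\mathcal N\Gamma\otimes_RM=(\mathcal N\Gamma)^{d_0}/(\mathcal N\Gamma)^{d_1}f_1
$$
onto the projective module $(\mathcal N\Gamma)^{d_0}q$, which has dimension $\operatorname{tr}q$. This surjection splits. By definition, $\dim_{\mathcal N\Gamma}$ is the supremum of the dimensions of finitely generated projective submodules. Hence $\operatorname{tr}q=0$, and the claim follows from (2).

Proposition A now gives $h(\widehat M)=v(N_1)$. The second identity in (3) telescopes to
$$
\rho^{(2)}(C_*)=v(N_1)-(-1)^kv(N_{k+1}).
$$
This is (1). It implies both assertions, because $v(N_{k+1})\ge0$ and $v(0)=0$.

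Finally, $\overline{N_1}=\ell^2(\Gamma)^{d_0}$, and the $\ell^2$-kernel of $f_j$ is $\overline{N_{j+1}}$ by Proposition B. This is weak acyclicity, including the injectivity of $f_k$ on $\ell^2$ in case 2. ∎

**Proof of Theorem 2.** Let $N$ and $K$ be the image and kernel of $f$. Since $q_f=0$, we have $L(f)=\log\det_{\mathcal N\Gamma}f$, and $\dim N=n$ by (2). Hence
$$
h(X_f)=v(N)=L(f)-v(K)\le L(f).
$$
If $m=n$, then $\dim K=0$, so $K=0$ and equality holds. In that case also $\nu_f=\nu_{f^*}$, so $q_{f^*}=0$ and $h(X_{f^*})=L(f^*)=L(f)$. ∎

## 3. Gaussian sums

Write $\mathbf e(y)=e^{2\pi\sqrt{-1}\,y}$. For a positive definite real symmetric $d\times d$ matrix $T$ and $x\in\mathbb R^d$, Poisson summation reads
$$
\sum_{a\in\mathbb Z^d}e^{-\pi\langle T(a+x),\,a+x\rangle}=(\det T)^{-1/2}\sum_{a\in\mathbb Z^d}e^{-\pi\langle T^{-1}a,\,a\rangle}\,\mathbf e(\langle a,x\rangle). \tag{4}
$$
In particular, $\vartheta(t)=\sum_{k\in\mathbb Z}e^{-\pi tk^2}$ satisfies $\vartheta(t)=t^{-1/2}\vartheta(1/t)$. Note that $\vartheta(1/t)\to1$ as $t\to0$.

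In the next two lemmas, $\Lambda$ is a free abelian group of finite rank, $Q$ is a positive definite quadratic form on $\Lambda\otimes\mathbb R$, and $w=e^{-\pi Q}$.

**Lemma 3.** *For subgroups $A,B\subset\Lambda$ and $x\in\Lambda$:*

*(a) $w(x)\,w(A)\le w(x+A)\le w(A)$.*

*(b) $w(A)\,w(B)\le w(A+B)\,w(A\cap B)$.*

*Proof.* Put $u=e^{-\pi Q/2}$. The parallelogram law says that $w(a)w(b)=u(a+b)\,u(a-b)$.

(a) We have $w(x)w(a)=u(x+a)u(x-a)\le\frac12\big(w(x+a)+w(x-a)\big)$. Summing over $a\in A$ gives the first inequality. For the second, replace $x$ by its $Q$-orthogonal projection onto the real span of $A$, which can only increase $w(x+A)$. Then apply (4) in a basis of $A$. The right side of (4) is largest at $x=0$.

(b) Put $D=A+B$ and $C=A\cap B$. The homomorphism $(a,b)\mapsto(a+b,a-b)$ maps $A\times B$ bijectively onto a subgroup $G\subset D\times D$. This subgroup projects onto both factors. It meets $D\times0$ in $2C\times0$, and it meets $0\times D$ in $0\times2C$. So $G/(2C\times2C)$ is the graph of an automorphism $\sigma$ of $D/2C$. By Cauchy–Schwarz,
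$$
w(A)w(B)=\sum_{(y,z)\in G}u(y)u(z)=\sum_{\xi\in D/2C}u(\xi)\,u(\sigma\xi)\le\sum_{\xi\in D/2C}u(\xi)^2 .
$$
Now repeat the computation for the pair $(D,C)$, which has the same sum and intersection. This time $\sigma$ is the identity, since $d+c\equiv d-c\pmod{2C}$. So the last sum equals $w(D)w(C)$. ∎

**Lemma 4.** *Let $\tau\colon\Lambda\to R^n$ be additive. For finite $E\subset\Gamma$, put*
$$
\psi(E)=\log\frac{w\big(\tau^{-1}(R^n_E)\big)}{w(\ker\tau)}\ \ge0 .
$$
*Then*
$$
\sum_{\gamma\in\Gamma}\psi(\gamma E)\le|E|\,\log\frac{w(\Lambda)}{w(\ker\tau)}.
$$

*Proof.* The function $\psi$ is increasing and $\psi(\emptyset)=0$. Lemma 3(b) gives
$$
\psi(E)+\psi(E')\le\psi(E\cup E')+\psi(E\cap E').
$$
Enumerate $\Gamma$ as $x_1,x_2,\dots$. Put $\Gamma_i=\{x_1,\dots,x_i\}$ and $\Delta(x_i)=\psi(\Gamma_i)-\psi(\Gamma_{i-1})\ge0$. Then $\sum_{x}\Delta(x)\le\log\big(w(\Lambda)/w(\ker\tau)\big)$.

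If $x_i\in E$, the displayed inequality for the sets $E\cap\Gamma_i$ and $\Gamma_{i-1}$ gives
$$
\psi(E\cap\Gamma_i)-\psi(E\cap\Gamma_{i-1})\le\Delta(x_i).
$$
Summing over $i$, we get $\psi(E)\le\sum_{x\in E}\Delta(x)$. Apply this to every $\gamma E$, and note that each $x$ lies in $\gamma E$ for exactly $|E|$ elements $\gamma$. ∎

From now on $F$ runs through a Følner sequence, meaning that $|F\gamma\,\triangle\,F|=o(|F|)$ for every $\gamma\in\Gamma$. For each nonempty finite $E$, the sets $FE$ again form a Følner sequence, and
$$
|FE|\sim|F|\sim\#\{\gamma:\gamma E\subset F\}.
$$

**Lemma 5.** *For every submodule $N\subset R^n$ and every Følner sequence,*
$$
p_N(t)=\lim_F\frac{\log w_t(N_F)}{|F|}\qquad\text{and}\qquad 0\le p_N(t)\le\dim N\cdot\log\vartheta(t).
$$
*In particular, $\liminf_{t\to0}v_N(t)\ge0$.*

*Proof.* Lemma 4, applied to the inclusion $N_F\to R^n$ and the weight $w_t$, gives
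$$
\#\{\gamma:\gamma E\subset F\}\cdot\log w_t(N_E)\le|E|\log w_t(N_F).
$$
Divide by $|E||F|$ and take the lower limit in $F$, then the supremum over $E$. This proves the limit formula.

Let $r$ be the rank of $N_E$. Projection onto some $r$ coordinates is injective on $N_E$ and does not increase norms. Hence $1\le w_t(N_E)\le\vartheta(t)^r$. If $P_E$ and $P$ are the orthogonal projections onto the span of $N_E$ and onto $\overline N$, then
$$
r=\sum_{i\in E\times[n]}\|P_E\delta_i\|^2\le\sum_{i\in E\times[n]}\|P\delta_i\|^2=|E|\dim N .
$$
This proves the bound on $p_N$, which says that $v_N(t)\ge-\dim N\cdot\log\vartheta(1/t)$. ∎

## 4. Proof of Proposition A

Let $\mathbb T=\mathbb R/\mathbb Z$, and let $|y|$ denote the distance from $y\in\mathbb T$ to $0$. The dual of $R^n/N$ is the annihilator $X\subset\mathbb T^{\Gamma\times[n]}$ of $N$, on which $\Gamma$ acts by left translation. By definition,
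$$
h(X)=\sup_{\mathcal U}\lim_F\frac{\log\operatorname{cov}(\mathcal U_F)}{|F|},\qquad \mathcal U_F=\bigvee_{\gamma\in F}\gamma\,\mathcal U .
$$
Here $\mathcal U$ ranges over finite open covers, and $\operatorname{cov}$ is the least size of a subcover. (This is the usual definition, applied to the left Følner sets $F^{-1}$.)

Let $\mu$ be the Haar probability measure of $X$. By (4),
$$
\phi_t(y):=\sum_{k\in\mathbb Z}e^{-\pi(y+k)^2/t}=\sqrt t\,\sum_{k\in\mathbb Z}e^{-\pi tk^2}\mathbf e(ky).
$$
For $a\in R^n$, the integral $\int_X\mathbf e(\langle a,x\rangle)\,d\mu(x)$ is $1$ if $a\in N$ and $0$ otherwise. Therefore
$$
I_F(t):=\int_X\prod_{i\in F\times[n]}\phi_t(x_i)\,d\mu(x)=t^{n|F|/2}\,w_t(N_F).
$$
Since $\dim N=n$, Lemma 5 gives $-|F|^{-1}\log I_F(t)\to v_N(t)$.

We compare $I_F(t)$ with the measure of
$$
B(F,\varepsilon)=\{x\in X:|x_i|<\varepsilon\text{ for all }i\in F\times[n]\}.
$$
Partition $\mathbb T$ into finitely many arcs $J$ of length less than $\varepsilon$, with $0$ interior to one of them. Put $\alpha_\varepsilon(t)=\sum_J\sup_J\phi_t$. As $t\to0$, we have $\max\phi_t=\vartheta(1/t)\to1$, and $\phi_t\to0$ uniformly outside each neighbourhood of $0$. Hence $\alpha_\varepsilon(t)\to1$. We have
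$$
e^{-\pi\varepsilon^2n|F|/t}\,\mu(B(F,\varepsilon))\le I_F(t)\le\alpha_\varepsilon(t)^{n|F|}\,\mu(B(F,\varepsilon)). \tag{5}
$$
The first inequality holds because $\phi_t(y)\ge e^{-\pi|y|^2/t}$. For the second, partition $X$ according to the arcs containing the coordinates $x_i$, $i\in F\times[n]$. Each cell lies in a translate of $B(F,\varepsilon)$, and the suprema of the integrand over the cells add up to at most $\alpha_\varepsilon(t)^{n|F|}$.

*Lower bound.* Let $\mathcal U$ be a finite cover by translates of $B(\{1\},\varepsilon/2)$. Each member of $\mathcal U_F$ lies in a translate of $B(F,\varepsilon)$, so $\operatorname{cov}(\mathcal U_F)\ge1/\mu(B(F,\varepsilon))$. By (5), $h(X)\ge v_N(t)-\pi n\varepsilon^2/t$. Letting $\varepsilon\to0$ gives $h(X)\ge v_N(t)$ for every $t$.

*Upper bound.* Let $\mathcal U$ be any finite open cover. By compactness, there are a nonempty finite $E$ and $\varepsilon>0$ such that every translate of $B(E,2\varepsilon)$ lies in a member of $\mathcal U$. Then every translate of $B(FE,2\varepsilon)$ lies in a member of $\mathcal U_F$.

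Take a maximal disjoint family of translates $x+B(FE,\varepsilon)$. The corresponding sets $x+B(FE,2\varepsilon)$ cover $X$, so $\operatorname{cov}(\mathcal U_F)\le1/\mu(B(FE,\varepsilon))$. By (5) for the Følner sequence $FE$,
$$
\lim_F\frac{\log\operatorname{cov}(\mathcal U_F)}{|F|}\le v_N(t)+n\log\alpha_\varepsilon(t).
$$
Letting $t\to0$ and then taking the supremum over $\mathcal U$ gives $h(X)\le\liminf_{t\to0}v_N(t)$. ∎

## 5. Proof of Proposition B

Fix a Følner sequence, and a nonempty finite set $S\subset\Gamma$ containing the supports of the entries of $f$. For $0<s\le t$, give $R^m$ the $\Gamma$-invariant Gaussian weight
$$
w(a)=w_t(af)\,w_s(a),
$$
and put
$$
z(t,s)=\limsup_F\frac{\log w(R^m_F)}{|F|}.
$$
We compute $z$ in two ways.

**Step 1: Poisson summation.** Let $g$ be the operator $a\mapsto aff^*$, and let $g_F$ be its compression to $\mathbb R^{F\times[m]}$. On $R^m_F$ we have $w(a)=e^{-\pi\langle(tg_F+s)a,\,a\rangle}$. Also $0<tg_F+s\le\beta t$, where $\beta=\|f\|^2+1$. So (4), with $x=0$, gives
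$$
1\le w(R^m_F)\,\det(tg_F+s)^{1/2}\le\vartheta\big(1/(\beta t)\big)^{m|F|}.
$$

For fixed $k$, the diagonal entries of $(g_F)^k$ and $g^k$ are bounded by $\|f\|^{2k}$. They agree at $(\gamma,j)$ whenever $\gamma(SS^{-1})^k\subset F$, which holds for all but $o(|F|)$ elements $\gamma\in F$. Hence $|F|^{-1}\operatorname{Tr}\varphi(g_F)\to\int\varphi\,d\nu_f$ for polynomials $\varphi$. By Weierstrass approximation, the same holds for every continuous $\varphi$ on $[0,\|f\|^2]$. Taking $\varphi(\lambda)=\log(t\lambda+s)$, we obtain
$$
0\le z(t,s)+\frac12\int\log(t\lambda+s)\,d\nu_f(\lambda)\le\eta(t), \tag{6}
$$
where $\eta(t)=m\log\vartheta(1/(\beta t))$ tends to $0$ as $t\to0$.

**Step 2: summing over the fibres of $f$.** We claim that, for fixed $t$,
$$
\lim_{s\to0}\big(z(t,s)-p_K(s)\big)=p_N(t). \tag{7}
$$
The map $\tau\colon R^m_F\to R^n$, $a\mapsto af$, takes values in $N_{FS}$, and its nonempty fibres are cosets of $K_F$. The upper bound in Lemma 3(a), for the weight $w_s$, gives
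$$
w(R^m_F)\le w_t(N_{FS})\,w_s(K_F).
$$
Thus $z(t,s)-p_K(s)\le p_N(t)$.

For the reverse inequality, fix a nonempty finite $E\subset\Gamma$ and a nonempty finite set $Y\subset R^m$ that $f$ maps injectively into $N_E$. There are $(1+o(1))|F|$ elements $\gamma$ with $\gamma E'\subset F$, where $E'$ is a fixed nonempty finite set with $Y\subset R^m_{E'}$. For each such $\gamma$, the group $\tau^{-1}(R^n_{\gamma E})$ contains the disjoint cosets $\gamma a+K_F$, $a\in Y$. In the notation of Lemma 4, the lower bound in Lemma 3(a) gives $\psi(\gamma E)\ge\log w(Y)$. Since $w=w_s$ on $K_F=\ker\tau$, Lemma 4 yields
$$
(1+o(1))\,|F|\,\log w(Y)\le|E|\,\log\frac{w(R^m_F)}{w_s(K_F)}.
$$
By Lemma 5, it follows that $z(t,s)-p_K(s)\ge|E|^{-1}\log w(Y)$.

As $s\to0$, the finite sum $w(Y)$ tends to $w_t(Yf)$. Every nonempty finite subset of $N_E$ has the form $Yf$, because $N=R^mf$. Taking the supremum over $Y$ and then over $E$ gives $\liminf_{s\to0}\big(z(t,s)-p_K(s)\big)\ge p_N(t)$. This proves (7).

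**Step 3: comparison.** Let $r=\dim N$. By (2), the $\ell^2$-kernel of $f$ has dimension $m-r$. It contains $\overline K$, so $\kappa:=m-r-\dim K\ge0$. Put
$$
L_\varepsilon=\frac12\int_{(0,\infty)}\log(\lambda+\varepsilon)\,d\nu_f(\lambda).
$$
By monotone convergence, $L_\varepsilon$ decreases to $L(f)$ as $\varepsilon\downarrow0$. By (2) again,
$$
\frac12\int\log(t\lambda+s)\,d\nu_f(\lambda)=L_{s/t}+\frac r2\log t+\frac{m-r}2\log s .
$$
Substitute this and (7) into (6). For fixed $t$, as $s\to0$, we get
$$
0\le L_{s/t}+\frac\kappa2\log s-v_K(s)-v_N(t)+o(1)\le\eta(t). \tag{8}
$$

Each of the terms $L_{s/t}$, $\frac\kappa2\log s$ and $-v_K(s)$ is bounded above as $s\to0$, the last by Lemma 5. Their sum is bounded below by (8), so each is bounded. Hence $L(f)$ is finite and $\kappa=0$. In particular, $\overline K$ is the whole $\ell^2$-kernel and $\dim N+\dim K=m$.

Now (8) says that, for every $t$, all limit points of $v_K(s)$ as $s\to0$ lie in the interval
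$$
\big[\,L(f)-v_N(t)-\eta(t),\ L(f)-v_N(t)\,\big].
$$
Its length $\eta(t)$ tends to $0$ as $t\to0$. So there is exactly one limit point $v(K)$, and $v_N(t)\to L(f)-v(K)$. Both limits are nonnegative by Lemma 5. ∎

This completes the proof of Theorems 1 and 2.

## 6. Complement: the case of equality

**Proposition C.** *Let $K$ be the kernel of $f\colon R^m\to R^n$. Let $P$ be the orthogonal projection onto $\overline K$, and put $c_j=\|P\delta_{1,j}\|^2\in[0,1]$. Then, with $0\log0=0$,*
$$
v(K)\ge-\frac12\sum_{j=1}^mc_j\log c_j .
$$
*Moreover, $v(K)=0$ if and only if $K$ is generated by a subset of the standard basis of $R^m$.*

*Proof.* We refine the bound in Lemma 5 by averaging over coordinate projections. Let $K_E$ have rank $r\ge1$. Let $U$ be a real matrix, with rows indexed by $E\times[m]$, whose columns form an orthonormal basis of the real span of $K_E$. Let $b_i$ be the squared length of row $i$. As in Lemma 5, $b_{(\gamma,j)}\le c_j$.

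For a set $J$ of $r$ rows, let $\omega_J$ be the square of the corresponding minor. The Cauchy–Binet formula, applied to $U$ and to $U$ with row $i$ deleted, gives
$$
\sum_J\omega_J=1,\qquad\sum_{J\ni i}\omega_J=b_i .
$$
Discard the sets $J$ with $\omega_J=0$. Projection onto each remaining $J$ is injective on $K_E$, and every $a\in K_E$ satisfies $\|a\|^2=\sum_J\omega_J\sum_{i\in J}a_i^2/b_i$. By Hölder's inequality,
$$
w_t(K_E)\le\prod_J\Big(\prod_{i\in J}\vartheta(t/b_i)\Big)^{\omega_J}=\prod_{i:\,b_i>0}\vartheta(t/b_i)^{b_i}.
$$
The function $b\mapsto\vartheta(t/b)^b$ is increasing and at least $1$. Hence
$$
p_K(t)\le\sum_{j:\,c_j>0}c_j\log\vartheta(t/c_j).
$$
Since $\sum_jc_j=\dim K$, letting $t\to0$ gives the stated inequality.

If $v(K)=0$, then every $c_j$ is $0$ or $1$. If $c_j=0$, the $j$th entry of every element of $K$ vanishes. If $c_j=1$, then $\delta_{1,j}\in\overline K$, so $\delta_{1,j}f=0$ and $\delta_{1,j}\in K$. Thus $K$ is generated by basis vectors. Conversely, if $K$ is generated by $d$ basis vectors, then $\dim K=d$ and $p_K(t)=d\log\vartheta(t)$, so $v(K)=0$. ∎

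By (1), equality holds in part 1 of Theorem 1 if and only if the nonzero rows of $f_k$ are linearly independent over $R$. In other words, equality holds exactly when deleting the zero rows of $f_k$ turns $C_*$ into a finite free resolution of $M$.
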